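\documentclass{article}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{Amenability and common iterates for semigroups of polynomials: a short proof.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Cabrera and Makienko relating orbit intersections, common iterates and amenability for semigroups of polynomials. It includes a proof of the required case of the Ghioca--Tucker--Zieve theorem, directly from Siegel's theorem on integral points.
\end{abstract}

\section{Introduction}

The polynomial solutions of the equation
$$A\circ U=B\circ V$$
were described by J. Ritt \cite{Ritt}. This equation enters dynamics when $A$ and $B$ run over the iterates of two fixed polynomials. By studying it in that situation, D. Ghioca, T. J. Tucker and M. E. Zieve \cite{GTZ1,GTZ2} obtained the following result:

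\textit{Two polynomials of degree at least two have a common iterate as soon as an orbit of the first meets an orbit of the second in infinitely many points.}

C. Cabrera and P. Makienko \cite[Theorem 1]{CM} extended this to a statement about semigroups. We write $P^{\circ k}$ for the $k$-th iterate of $P$ and $\mathcal{O}_P(z)$ for the forward orbit of $z$. A polynomial of degree $d\geq 2$ is \textit{exceptional} if it is affinely conjugate to $z^d$ or to a Chebyshev polynomial $\pm T_d$, where $T_d(t+t^{-1})=t^d+t^{-d}$. The sets of right and left invariant means on a semigroup $S$ are denoted by $RIM(S)$ and $LIM(S)$.

\begin{theorem}[Cabrera--Makienko]\label{th.main}
Let $\mathcal{F}$ be a finite family of polynomials of degree at least two, not all exceptional, and let $S$ be the semigroup it generates under composition. The following are equivalent.
\begin{enumerate}
\item For all $P,Q\in\mathcal{F}$, the set $\mathcal{O}_P(z_0)\cap\mathcal{O}_Q(z_0)$ is infinite for some $z_0\in\overline{\C}$.
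\item For all $P,Q\in S$, there are $m,n\geq 1$ with $P^{\circ m}=Q^{\circ n}$.
\item $S$ is amenable and $RIM(S)\subset LIM(S)$.
\item $S$ embeds into a virtually cyclic group.
\end{enumerate}
\end{theorem}

Both signs of $T_d$ have to be counted as exceptional: the maps $-T_3$ and $T_5$ commute, so they satisfy (3), but they do not satisfy (2).

The purpose of this article is to give a simpler proof of Theorem \ref{th.main}. Each of the conditions (1) and (3) leads in a few lines to the hypothesis of the next theorem, where the main work lies.

\begin{theorem}\label{th.equation}
Let $f$ and $g$ be polynomials of degree at least two, with $f$ non-exceptional. Assume that for all $k,l\geq 1$ the equation
\begin{equation}\label{eq.main}
f^{\circ k}\circ U=g^{\circ l}\circ V \tag{$E_{k,l}$}
\end{equation}
has a solution in non-constant Laurent polynomials $U,V$. Then $f$ and $g$ have a common iterate.
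\end{theorem}

This statement is contained in \cite[Sections 4 and 5]{GTZ2}. The proof there uses the Bilu--Tichy classification \cite{BT} and the Zieve--M\"uller theorem on decompositions of iterates \cite{ZM}, both of which rest on Ritt's theory. Our proof uses none of these. It applies a single estimate for the B\"ottcher coordinate of $f$ three times.

Let us compare with the other known arguments. The proof of Theorem \ref{th.main} in \cite{CM} quotes the Ghioca--Tucker--Zieve theorem. It also uses measures of maximal entropy, the Levin--Przytycki theorem, the descriptions of commuting maps and of polynomials with the same Julia set, and theorems of Granirer, Klawe and Ore on semigroups. F. Pakovich \cite{PakAmenable} later showed that left amenability already implies (2), and we borrow from him the passage from a left invariant mean to the equations \eqref{eq.main}. He also reproved the Ghioca--Tucker--Zieve theorem in \cite{PakTame}, and recently extended it to all rational maps in \cite{PakOrbits}. Both of these proofs use Faltings' theorem and his theory of the curves $A^{\circ k}(x)=U(y)$. The first also uses the classification of commuting polynomials, and the second uses Moriwaki heights and the rigidity of maps with the same periodic points.

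Apart from basic facts on algebraic curves, we quote three classical results: the amenability of commutative semigroups, the existence of the B\"ottcher coordinate, and Siegel's theorem. Only the last is deep. It is used once, to pass from (1) to the equations \eqref{eq.main}, exactly as in the first step of \cite{GTZ2}. The equivalence of (2), (3) and (4) does not depend on it. We do not treat the results of \cite{CM} on general rational maps.

Section 2 states the quoted results and proves three lemmas on the equation $A\circ U=B\circ V$. Theorem \ref{th.equation} is proved in Section 3, and Theorem \ref{th.main} in Section 4.

\section{Preliminaries}

\subsection{Semigroup amenability}

A \textit{mean} on a semigroup $S$ is a positive linear functional $M$ on the space $L_\infty(S)$ of bounded functions, with $M(1)=1$. For $s\in S$ put
$$l_s\phi(x)=\phi(sx),\qquad r_s\phi(x)=\phi(xs).$$
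The mean $M$ belongs to $LIM(S)$ if $M\circ l_s=M$ for all $s$, and to $RIM(S)$ if $M\circ r_s=M$ for all $s$. The semigroup is \textit{amenable} if some mean belongs to both sets. All commutative semigroups are amenable \cite{Day}.

\subsection{B\"ottcher coordinates and integral points}

For the first theorem below see \cite[Theorem 9.1]{Milnor}. The second is Lang's version of Siegel's theorem; see \cite[Chapter 8, Theorems 2.4 and 5.1]{Lang}, and \cite[Section 2]{GTZ2} for the formulation for plane curves.

\begin{theorem}[B\"ottcher]\label{th.Bottcher}
For every polynomial $f$ of degree $d\geq 2$ there is a series
$$\psi(t)=\sum_{\nu\geq -1}b_\nu t^{-\nu},\qquad b_{-1}\neq 0,$$
convergent for large $|t|$, such that $f(\psi(t))=\psi(t^d)$.
\end{theorem}

\begin{theorem}[Siegel]\label{th.Siegel}
Let $R\subset\C$ be a finitely generated ring. If an irreducible algebraic curve in $\C^2$ contains infinitely many points of $R^2$, then its normalization is isomorphic to $\C$ or to $\C^*$. In particular, the curve is parametrized by Laurent polynomials.
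\end{theorem}

\subsection{Functional equations on polynomials}

In this subsection $A$ and $B$ are non-constant polynomials, and
$$\frac{\deg A}{\deg B}=\frac{m}{n},\qquad \gcd(m,n)=1.$$
A \textit{solution} is a pair of non-constant Laurent polynomials $(U,V)$ with $A\circ U=B\circ V$.

Choose local coordinates $\xi,\eta$ at infinity in which $A=\xi^{-\deg A}$ and $B=\eta^{-\deg B}$. Near infinity the curve $A(x)=B(y)$ becomes $\xi^{\deg A}=\eta^{\deg B}$. So it has $\gcd(\deg A,\deg B)$ branches there, each parametrized injectively by
\begin{equation}\label{eq.branch}
(\xi,\eta)=(\tau^n,\zeta\tau^m) \tag{$*$}
\end{equation}
for a root of unity $\zeta$. Every component has a branch at infinity, so the curve is irreducible when $\deg A$ and $\deg B$ are coprime.

\begin{lemma}\label{lm.reduce}
If $(U,V)$ is a solution, then at least one of the following holds.
\begin{enumerate}
\item[(a)] There is a solution $(U_0,V_0)$ in polynomials of degrees $n$ and $m$, respectively.
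\item[(b)] There is a solution $(U_0,V_0)$ such that $U_0$ has poles of order $n$ at both $0$ and $\infty$, and $U(t)=U_0(t^r)$ for some $r\geq 1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $(U,V)$ lifts to a morphism $\pi:\C^*\to X$, where $X$ is the normalization of a component of the curve $A(x)=B(y)$. Since $\pi$ extends to a surjection between the compactifications, $X$ is a sphere with one or two punctures. Let $U_0,V_0$ be the functions $x,y$ on $X$. By \eqref{eq.branch} they have poles of orders $n$ and $m$ at each puncture. If $X=\C$, we get (a). If $X=\C^*$, then $\pi$ is a Laurent polynomial without zeros in $\C^*$, hence a monomial. In a suitable coordinate on $X$ it is $t^r$ with $r\geq 1$, and we get (b).
\end{proof}

The next lemma is a case of a theorem of H. T. Engstrom \cite{Engstrom}. We include a proof.

\begin{lemma}\label{lm.factor}
Let $(U,V)$ be a solution in polynomials of degrees $n$ and $m$. Then there are polynomials $F,G,H$ with
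$$A=H\circ F,\qquad F\circ U=G\circ V,\qquad \deg F=m,\qquad \deg G=n.$$
\end{lemma}

\begin{proof}
Let $W=A\circ U$ and $N=\deg W$. The conformal germs at infinity which preserve $W$ are the rotations of the coordinate $W^{1/N}$ by the group $\mu_N$ of $N$-th roots of unity. We write them as $t\mapsto\zeta\cdot t$. The germs which preserve $U$ form a subgroup of order $n$, which must be $\mu_n$. Likewise, those which preserve $V$ form $\mu_m$.

Suppose that $p\mid N$ and that $P$ is a $\mu_p$-invariant polynomial of degree $p$. Then the fibres of $P$ near infinity are the $\mu_p$-orbits. Any $\mu_p$-invariant polynomial equals its average over these fibres, so by the theorem on symmetric functions it is a polynomial in $P$.

Now put
$$P(t)=\prod_{V(t')=V(t)}U(t')=\prod_{\zeta\in\mu_m}U(\zeta\cdot t).$$
The first product shows that $P=G\circ V$ for a polynomial $G$. The second, valid for large $|t|$, shows that $P$ has degree $mn$ and is invariant under $\mu_m$ and $\mu_n$, hence under $\mu_{mn}$. By the previous paragraph, $P=F\circ U$ and $W=H\circ P$ for polynomials $F,H$. Finally, $A\circ U=H\circ F\circ U$ gives $A=H\circ F$.
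\end{proof}

We call a meromorphic germ at infinity a \textit{function of $t^r$} if all exponents in its Laurent series are multiples of $r$. The following lemma takes the place of Ritt's second theorem. The idea that ramification is easy to control when one degree is much larger than the other appears in \cite{PakCurves}. The differential equation at the end of the proof is the classical way to recognize $T_m$.

\begin{lemma}\label{lm.symmetry}
Suppose that there is a solution $(U,V)$ in polynomials of degrees $n$ and $m$, where $m\geq 2$ and $n\geq 6m$. Then $A(t+\alpha+\beta/t)$ is a function of $t^m$ for some $\alpha,\beta\in\C$.
\end{lemma}

\begin{proof}
Take $F,G$ from Lemma \ref{lm.factor}. It is enough to prove the assertion for $F$ in place of $A$. The curve $F(x)=G(y)$ is irreducible, so it is the whole image of the proper map $(U,V):\C\to\C^2$.

Let $E\subset\C$ be the set of critical values of $F$. For $a\in E$, let $\rho(a)\geq 2$ be the least common multiple of the local degrees $\deg_xF$ at the points $x\in F^{-1}(a)$. Suppose that $y\in G^{-1}(a)$ is not a critical value of $V$. For each $x\in F^{-1}(a)$ there is $t$ with $(U(t),V(t))=(x,y)$, and then $\deg_xF\cdot\deg_tU=\deg_yG$. Hence $\rho(a)$ divides $\deg_yG$. Since $G'$ has degree $n-1$ and $V$ has at most $m-1$ critical values,
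$$n\cdot\#E-(n-1)\leq\#G^{-1}(E)\leq m-1+\sum_{a\in E}\frac{n}{\rho(a)}.$$
Therefore
$$\sum_{a\in E}\Big(1-\frac{1}{\rho(a)}\Big)\leq\frac{n+m-2}{n}<\frac76=\frac12+\frac23 .$$
So either $E$ is a single point, or $E$ consists of two points, both with $\rho=2$.

If $E=\{a\}$, then all $m-1$ zeros of $F'$ lie over $a$. Thus $F^{-1}(a)$ is a single point $\alpha$, and $F(t+\alpha)=a+ct^m$.

In the second case, compose $F$ on the left with an affine map so that $E=\{1,-1\}$. The $m-1$ zeros of $F'$ are simple and are double zeros of $F^2-1$. Comparing degrees and leading coefficients, we can write
$$m^2\big(F(x)^2-1\big)=\big((x-\alpha)^2-4\beta\big)F'(x)^2 .$$
Put $x=t+\alpha+\beta/t$, $Y(t)=F(x)$ and $D=t\frac{d}{dt}$. Then $(x-\alpha)^2-4\beta=(Dx)^2$, so $m^2(Y^2-1)=(DY)^2$. Differentiating gives $D^2Y=m^2Y$. Hence the Laurent polynomial $Y$ is a linear combination of $t^m$ and $t^{-m}$.
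\end{proof}

\section{B\"ottcher coordinate and common iterates}

Fix a non-exceptional polynomial $f$ of degree $d\geq 2$, and let $\psi=\sum b_\nu t^{-\nu}$ be as in Theorem \ref{th.Bottcher}. The hypothesis on $f$ is used only through the following fact.

\begin{lemma}\label{lm.kappa}
There is $\kappa\geq 2$ with $b_\kappa\neq 0$.
\end{lemma}

\begin{proof}
Otherwise, after an affine conjugation of $f$, we have $\psi(t)=t+c/t$ and
$$f(t+c/t)=t^d+c/t^d.$$
If $c=0$, then $f=z^d$. If $c\neq 0$, the left side is invariant under $t\mapsto c/t$, which forces $c^{d-1}=1$. Taking $\gamma^2=c$ and $t=\gamma u$, we get $\gamma^{-1}f(\gamma(u+u^{-1}))=\pm(u^d+u^{-d})$. So $f$ is conjugate to $\pm T_d$.
\end{proof}

We fix such a $\kappa$. The next lemma is the estimate mentioned in the introduction. Related uses of the first correction term of a series in B\"ottcher coordinates occur in \cite{JZ} and \cite{PakSharing}, in the study of relations in semigroups.

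\begin{lemma}\label{lm.estimate}
Let $U$ be a meromorphic germ at infinity with a pole of order $s\geq 1$. Assume that $f^{\circ k}\circ U$ is a function of $t^r$ for some $k,r\geq 1$. Then there is $c\neq 0$ such that
$$U(t)=\psi(ct^s)+O(t^{s-r}),\qquad t\to\infty.$$
In particular, if $U$ has no terms of exponent less than $-s$, then $r\leq(\kappa+1)s$.
\end{lemma}

\begin{proof}
The germ $h=\psi^{-1}\circ U$ has a leading term $ct^s$, and
$$h(t)^{d^k}=\psi^{-1}\circ f^{\circ k}\circ U(t)$$
is a function of $t^r$. Hence $h(t)^{d^k}=(ct^s)^{d^k}(1+O(t^{-r}))$. Taking the root gives $h(t)=ct^s+O(t^{s-r})$. The estimate follows because $\psi'$ is bounded near infinity.

If $r>(\kappa+1)s$, the estimate shows that the coefficient of $t^{-\kappa s}$ in $U$ is $b_\kappa c^{-\kappa}\neq 0$. Since $\kappa\geq 2$, this proves the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th.equation}]
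Let $e=\deg g$. For given $k,l$ we write $d^k/e^l=m/n$ in lowest terms.

\medskip
\noindent\textit{Step 1. Every equation \eqref{eq.main} has a solution in polynomials of degrees $n$ and $m$.}

Suppose that this fails for some $k,l$, and let $j\geq 1$. In either case of Lemma \ref{lm.reduce}, the equation $(E_{k+j,l})$ has a solution $(U,V)$ in which $U$ has a pole of some order $s\geq 1$ at infinity and no terms of exponent less than $-s$. The pair $(f^{\circ j}\circ U,V)$ solves \eqref{eq.main}, for which case (a) is excluded. Hence $f^{\circ j}\circ U=U_0(t^r)$, where $U_0$ has a pole of order $n$ at infinity. Comparing the orders of the poles and using Lemma \ref{lm.estimate}, we get
$$d^js=nr\leq n(\kappa+1)s.$$
Since $n$ does not depend on $j$, this is false for large $j$.

\medskip
\noindent\textit{Step 2. There are $p,q\geq 1$ with $d^p=e^q$.}

Suppose not. For each $k\geq 1$ take the least $l$ with $e^l\geq 6d^k$. The resulting fractions $n/m=e^l/d^k$ are pairwise distinct and lie in $[6,6e)$, so their denominators are unbounded. Choose $k$ for which $m>\kappa+1$. By Step 1 and Lemma \ref{lm.symmetry}, some $f^{\circ k}(t+\alpha+\beta/t)$ is a function of $t^m$. Lemma \ref{lm.estimate} with $s=1$ gives $m\leq\kappa+1$, a contradiction.

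\medskip
\noindent\textit{Step 3. Conclusion} (compare \cite[Proposition 3.3]{GTZ1}).

For $(k,l)=(pj,qj)$ we have $m=n=1$. So by Step 1, for every $j\geq 1$ there is an affine map $L_j(z)=\lambda_jz+\omega_j$ with
$$g^{\circ qj}=f^{\circ pj}\circ L_j.$$
Let $\theta(t)=\sum a_\nu t^{-\nu}$ be a series given by Theorem \ref{th.Bottcher} for $g$. Then $f^{\circ pj}\circ L_j\circ\theta(t)=\theta(t^r)$ with $r=e^{qj}$. By Lemma \ref{lm.estimate},
$$\lambda_j\theta(t)+\omega_j=\psi(c_jt)+O(t^{1-r}).$$
For large $j$ we can compare the coefficients of $t$, $t^{-\kappa}$ and $1$:
$$\lambda_ja_{-1}=b_{-1}c_j,\qquad \lambda_ja_\kappa=b_\kappa c_j^{-\kappa},\qquad \lambda_ja_0+\omega_j=b_0.$$
The first two equalities show that $a_\kappa\neq 0$ and that $\lambda_j^{\kappa+1}=(b_\kappa/a_\kappa)(b_{-1}/a_{-1})^\kappa$ is independent of $j$. The third determines $\omega_j$ from $\lambda_j$. So there are only finitely many maps $L_j$, and $L_{i+j}=L_j$ for some $i,j\geq 1$. Then
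$$f^{\circ pi}\circ g^{\circ qj}=f^{\circ p(i+j)}\circ L_{i+j}=g^{\circ qi}\circ g^{\circ qj}.$$
As $g$ is surjective, $f^{\circ pi}=g^{\circ qi}$.
\end{proof}

\section{Leading terms and invariant means}

It remains to describe a semigroup whose generators have an iterate in common. The embedding we need sends a polynomial to its leading term. Its injectivity is a classical property of commuting polynomials (compare \cite{Zimmermann}).

\begin{proposition}\label{pr.embedding}
Let $S$ be generated by a family of polynomials, each of which has the polynomial $\Phi$ of degree $N\geq 2$ among its iterates. Then $S$ embeds into a virtually cyclic group, and $S$ has at most $N-1$ elements of each degree.
\end{proposition}

\begin{proof}
After a conjugation, $\Phi$ is monic. Write $N$ as a power of an integer $q\geq 2$ which is not itself a perfect power. Each generator commutes with $\Phi$ and has a power of $q$ as its degree, so the same holds for every $P\in S$. If $az^{q^i}$ is the leading term of $P$, then $P\circ\Phi=\Phi\circ P$ gives $a^{N-1}=1$.

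Since $q$ is coprime to $N-1$, the map $b\mapsto b^q$ is an automorphism of $\mu_{N-1}$. Thus the rule
$$(a,i)(b,j)=(ab^{q^i},i+j)$$
defines a virtually cyclic group $\mu_{N-1}\rtimes\Z$, and $P\mapsto(a,i)$ is a homomorphism from $S$ into this group. Both assertions follow once it is shown to be injective.

Suppose that $P\neq Q$ in $S$ have the same leading term $az^n$, and let $r=\deg(P-Q)<n$. We have
$$(P-Q)\circ\Phi=\Phi\circ P-\Phi\circ Q=(P-Q)\cdot\big(Nz^{n(N-1)}+\text{lower terms}\big).$$
Comparing degrees gives $rN=r+n(N-1)$, that is, $r=n$. This is a contradiction.
\end{proof}

For amenable non-exceptional semigroups of polynomials, the equality $RIM(S)=LIM(S)$ appears in \cite[Corollary 28]{CM2}. Averaging over a finite group of symmetries is used in \cite{CM}. Here we average over the elements of one degree, which requires no structure theory.

\begin{proposition}\label{pr.means}
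Let $S$ be a cancellative semigroup of non-constant polynomials in which the number of elements of each degree is uniformly bounded. Then $RIM(S)=LIM(S)\neq\emptyset$.
\end{proposition}

\begin{proof}
Let $\Sigma\subset S$ be a fibre of the degree map with the largest possible cardinality. For $x\in S$, the sets $x\Sigma$ and $\Sigma x$ lie in one and the same fibre and have $\#\Sigma$ elements each. So both are equal to that fibre. Hence we can define
$$\Theta=\frac{1}{\#\Sigma}\sum_{u\in\Sigma}r_u=\frac{1}{\#\Sigma}\sum_{u\in\Sigma}l_u,$$
and $\Theta\phi(x)$ depends only on $\deg x$. Using the first sum on the left and the second on the right, we obtain for all $s,x\in S$
\begin{equation}\label{eq.theta}
\Theta(l_s\phi)(x)=\Theta\phi(sx)=\Theta\phi(xs)=\Theta(r_s\phi)(x). \tag{$**$}
\end{equation}
If a mean $M$ is invariant on either side, then $M\circ\Theta=M$, and \eqref{eq.theta} gives $M\circ l_s=M\circ r_s$. Thus $RIM(S)=LIM(S)$.

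Finally, regard $\Theta\phi$ as a function on the commutative multiplicative semigroup $\deg(S)$, and let $M_0$ be an invariant mean on that semigroup. By \eqref{eq.theta}, the mean $\phi\mapsto M_0(\Theta\phi)$ on $S$ is invariant on both sides.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th.main}]
Fix a non-exceptional $f\in\mathcal{F}$. We first show that, under either (1) or (3), the hypothesis of Theorem \ref{th.equation} holds for $f$ and every $g\in\mathcal{F}$. Let $k,l\geq 1$.

Assume (1), and let $z_0$ be the point given for $f$ and $g$. Its orbits are infinite, so $z_0\neq\infty$. Let $R$ be the ring generated by $z_0$ and the coefficients of $f$ and $g$. All but finitely many points of $\mathcal{O}_f(z_0)\cap\mathcal{O}_g(z_0)$ can be written as $f^{\circ k}(x)=g^{\circ l}(y)$ with $x,y\in R$. So some component of the curve $f^{\circ k}(x)=g^{\circ l}(y)$ contains infinitely many points of $R^2$. Neither coordinate is constant on this component, and Theorem \ref{th.Siegel} provides a solution of \eqref{eq.main}.

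Assume (3), and take $M\in LIM(S)$. For $s\in S$, the characteristic function of $sS$ satisfies $l_s\chi_{sS}=1$, so $M(\chi_{sS})=1$. Therefore the sets $f^{\circ k}S$ and $g^{\circ l}S$ intersect, which means that \eqref{eq.main} has a solution with $U,V\in S$.

In both cases, by Theorem \ref{th.equation}, every $g\in\mathcal{F}$ has an iterate of the form $f^{\circ p_g}$ with $p_g\geq 1$. For $p=\prod_{g\in\mathcal{F}}p_g$, the polynomial $\Phi=f^{\circ p}$ is an iterate of every member of $\mathcal{F}$. Proposition \ref{pr.embedding} gives (4). It also shows that $S$ satisfies the hypotheses of Proposition \ref{pr.means}, which gives (3). Thus (1) implies (3), and (3) implies (4).

Next, (4) implies (2). Regard $S$ as a subsemigroup of a group in which a cyclic subgroup $\langle\tau\rangle$ has finite index. Given $P,Q\in S$, there are $m,n\geq 1$ and $a,b\in\Z$ with $P^{\circ m}=\tau^a$ and $Q^{\circ n}=\tau^b$. All degrees in $S$ are at least two, so $S$ has no idempotent and does not contain the identity of the group. Hence $a$ and $b$ are non-zero and of the same sign, and $P^{\circ m|b|}=Q^{\circ n|a|}$.

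Finally, (2) implies (1). If $z_0\in\C$ is large, its orbit under a common iterate of $P$ and $Q$ is infinite and lies in $\mathcal{O}_P(z_0)\cap\mathcal{O}_Q(z_0)$.
\end{proof}

\end{document}
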